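# Jump Operators Beyond the Halting Problem and Optimal Proof Systems Outside NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jump operator for a set $L$ turns every proof system for $L$ into one that it does not simulate. Khaniki (FOCS 2024) asked the following question.

> Q: If TAUT has no optimal proof system, does it have a recursive jump operator?

Egidy (ICALP 2026) constructed an oracle relative to which the answer is negative and the polynomial-time hierarchy is infinite. We strengthen this to the following oracle.

> $O$: The polynomial-time hierarchy is infinite, and no set in $\mathrm{PSPACE}\setminus\mathrm{NP}$ has an optimal proof system or a jump operator computable from the halting problem.

The result covers all sets decidable with oracle queries of polynomial length. It is tight in two ways: the second Turing jump always suffices, and the bound on the queries cannot be relaxed.

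We also prove two results without oracles. If TAUT has no recursive jump operator, then there are arbitrarily complex sets with optimal proof systems. If $\mathrm{EXP}\not\subseteq\mathrm{NP/poly}$, in particular if the polynomial-time hierarchy is infinite, then some set outside NP has an optimal proof system.

## 1 Introduction

Following Cook and Reckhow [CR79], a proof system for $L$ is a polynomial-time function with range $L$. It is optimal [KP89] if it simulates every proof system for $L$, that is, matches its proof lengths up to a polynomial. If $L$ has proof systems but no optimal one, then each of them can be improved. A function that finds such an improvement from the program code is a jump operator. This paper is about the difficulty of computing one.

For the set TAUT of propositional tautologies there are two conjectures [KP89, Kha24].

> **C1:** *TAUT has no optimal proof system.*
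>
> **C2:** *TAUT has a recursive jump operator.*

C2 implies C1. Khaniki [Kha24] asks for the converse, and Egidy [Egi26a] extends the question to other sets. An older question [KP89, KM98, Mes00] turns out to be closely related to both.

> **Q1:** *Does C1 imply C2?*
>
> **Q2:** *Does every set without optimal proof systems have a recursive jump operator?*
>
> **Q3:** *Does some set outside NP have an optimal proof system?*

### 1.1 Previous Work

**Jump operators.** The closest work is that of Egidy [Egi26a]. To every base oracle he adds a sparse set so that DisjNP has no complete pair and TAUT has neither an optimal proof system nor a recursive jump operator. A suitable base oracle keeps the polynomial-time hierarchy PH infinite. Building on Messner [Mes99], he also shows that $\mathrm{coNTIME}(t)$ contains a set with a recursive jump operator for every non-polynomial time-constructible $t$.

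**Optimal proof systems outside NP.** Arbitrarily complex sets with optimal proof systems exist if $\mathrm{NP}=\mathrm{coNP}$ [Mes00]. Chen, Flum, and Müller [CFM14] obtain a set in $\mathrm{NE}\setminus\mathrm{NP}$ with an optimal proof system from the Measure Hypothesis.

Egidy and Glaßer [EG25] give two barriers. Relative to their oracle $O_1$, PH is infinite and no set in $\mathrm{PSPACE}\setminus\mathrm{NP}$ has an optimal proof system. Relative to their oracle $O_2$, no set outside nondeterministic quasi-polynomial time NQP has one. Egidy [Egi26b] gives an oracle with an infinite PH and a positive answer to Q3. To our knowledge, a positive answer was not known to follow from an infinite PH.

### 1.2 Our Contribution

**Contribution to Q1 and Q2.** Our main result (Theorem 12 and Corollary 13) is an oracle $B$ that has all the properties of Egidy's oracle and improves on it in three respects.

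1. The counterexample TAUT is replaced by *every* set outside $\mathrm{NP}^B$ that is decidable with queries of polynomial length. This includes all of $\mathrm{PSPACE}^B\setminus\mathrm{NP}^B$.
2. We exclude jump operators computable from the halting problem $B'$, and not only recursive ones. No $B'$-computable function even bounds the code of a stronger system.
3. This remains true if the new system is only required to escape p-simulation.

Proposition 14 shows that the first two items are best possible in terms of query length and number of Turing jumps.

In the other direction, C2 does follow from a stronger form of non-optimality. It holds as soon as there are no arbitrarily complex sets with optimal proof systems (Theorem 1 and Corollary 2). This also weakens the hypothesis of Messner's theorem from $\mathrm{NP}=\mathrm{coNP}$ to the failure of C2.

**Contribution to Q3.** We answer Q3 positively under the assumption $\mathrm{EXP}\not\subseteq\mathrm{NP/poly}$ (Theorem 3), and hence under the assumption that PH is infinite. The set can be placed in nondeterministic time barely above polynomial. By the oracle $O_1$, no relativizing proof from an infinite PH can place it in PSPACE.

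Without oracles or assumptions, Q1, Q2, and Q3 remain open.

### 1.3 Sketch of the Oracle Construction

We divide the oracle into columns. At any moment an initial segment is fixed, and finitely many columns are subject to rules.

**Towards no jump operators.** Egidy's witness proof system runs the candidate operator $J$ on its own code and imitates the result when the oracle permits it. This is impossible if $J$ needs the halting problem. Our witness $W$ never runs $J$. It imitates any system for which its column contains a permission, and a rule ensures that all permissions are justified. Using an oracle for such soundness advice goes back to [CK07, Egi26b].

The difficulty is that the value $J(W)$ may be settled only by rules that are imposed later. Granting permissions at that later time would invalidate the arguments against optimality made in between. We therefore look ahead over all extensions, including those with new rules. If one of them settles $J(W)$, we move there and grant the permissions in the same step. Otherwise $J(W)$ ends up undefined.

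**Towards no optimal proof systems and no complete pairs.** Here we adapt the argument of [EG25] and the counting argument of [GSSZ04, Egi26a]. Both need only that a column without a rule can be filled freely, and that every rule has a default solution in P.

## 2 Basic Definitions and Notations

**Sets and machines.** Let $\Sigma=\{0,1\}$. For $X\subseteq\Sigma^*$, let $X^{<n}$ be the set of words in $X$ of length less than $n$, and similarly for other relations. We write $\langle\cdot\rangle$ for a standard tuple encoding.

Let $P_1,P_2,\dots$ be a standard enumeration of (oracle) Turing transducers. Each machine has infinitely many codes, and $\ell$ steps of $P_a$ can be simulated in time polynomial in $a+\ell$.

We say that $P_a$ *prints $x$ within $\ell$ steps* if on some input it halts with output $x$ after at most $\ell$ steps. In this case $x$ and all queries have length at most $\ell$, and the input can be chosen of length at most $\ell$. We call $P_a$ *sound for $L$* if everything it prints lies in $L$.

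**Proof systems.** A proof system for $L$ is a polynomial-time transducer with range $L$. A system $F$ *simulates* $G$ if for every $\pi$ there is a $\pi'$ of length polynomial in $|\pi|$ with $F(\pi')=G(\pi)$. It *p-simulates* $G$ if $\pi'$ can be computed from $\pi$ in polynomial time. It is *optimal* if it simulates all proof systems for its range.

**Jump operators.** A *jump operator* for $L$ is a partial function $J$ with the following property. Whenever $P_a$ is a proof system for $L$, the value $J(a)$ is defined and $P_{J(a)}$ is a proof system for $L$ that $P_a$ does not simulate. Replacing "simulate" by "p-simulate" defines *weak jump operators*. Every jump operator is a weak one. The operators we construct are total, and our impossibility results cover partial ones.

**Disjoint pairs.** DisjNP is the class of pairs of disjoint NP sets. A pair $(E_0,E_1)$ is *complete* if for every $(C_0,C_1)\in\mathrm{DisjNP}$ some polynomial-time function maps $C_0$ into $E_0$ and $C_1$ into $E_1$.

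**Rates.** A *rate* is a nondecreasing unbounded function $\gamma\colon\mathbb N\to\mathbb N^+$ that is computable in time polynomial in $n+\gamma(n)$. Rates may grow very slowly, and every computable function is bounded by a rate.

## 3 Optimal Proof Systems Outside NP

We first show that the absence of recursive jump operators for TAUT produces optimal proof systems elsewhere. As in [Mes00, CFM14], optimality comes from a lower bound that holds on almost all members of the set.

**Theorem 1.** *Let $\gamma$ be a rate. If TAUT has no recursive jump operator, then some tally set in*
$$\mathrm{NTIME}(n^{O(\gamma(n))})\setminus\mathrm{NTIME}(n^{o(\gamma(n))})$$
*has an optimal proof system. This holds relative to every oracle.*

*Proof.* Define
$$n_0=2,\qquad g_i=\gamma(n_i),\qquad T_i=n_i^{g_i},\qquad n_{i+1}=2^{T_i},\qquad x_i=0^{n_i}.$$
For $1\le k\le g_i$ let $\theta(k,i)=n_i^{\lfloor g_i/k\rfloor}$. Then
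$$n_i\le\theta(k,i)\quad\text{and}\quad\theta(k,i)^k\le T_i\le\theta(k,i)^{2k}.\tag{1}$$
Since TAUT is coNP-complete, we can construct in time polynomial in $s+\theta(k,i)$ a formula $\varphi(s,k,i)$ that is a tautology if and only if $P_s$ does not print $x_i$ within $\theta(k,i)$ steps.

Enumerate all triples $(s,a,k)$ of positive integers by a standard pairing, so that the entries of the $j$-th triple are at most $j$. Call this triple *test $j$*.

- The test *starts* at the first stage $i$ with $i\ge2j$ and $g_i\ge k$. It is *alive* at that stage and not before.
- If it is alive at stage $i$, it *passes* stage $i$ if $P_a$ prints $\varphi(s,k,i)$ within $T_i$ steps.
- It stays alive at stage $i+1$ if and only if it passes stage $i$.

Define
$$L=\{x_i\mid\text{every test alive at stage $i$ passes stage $i$}\}.$$
Fewer than $j$ tests start before stage $2j$, and each test fails at most once. Hence $L$ is infinite, and $x_0\in L$.

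For $i'<i$ we have $T_{i'}\le\log n_i$. So exhaustive search finds the tests alive at stage $i$ in time polynomial in $n_i+g_i$. To prove $x_i\in L$, it then suffices to supply a suitable input for $P_a$ for each of these tests. With padding, this gives a proof system $M$ for $L$ in which $x_i\in L$ has a proof of length $T_i^{O(1)}$. It also gives $L\in\mathrm{NTIME}(n^{O(\gamma(n))})$.

**Claim.** *If $P_s$ is sound for $L$, then there is a $d$ such that, for almost all $i$, $P_s$ does not print $x_i$ within $\theta(d,i)$ steps.*

Suppose that test $j=(s,a,k)$ is alive at stage $i$. Then $s,a,k,j,i\le\theta(k,i)$ and $g_i\le2\theta(k,i)^2$. So there are an algorithm $G$ and an absolute constant $e$ such that $G(j,i)$ outputs $\varphi(s,k,i)$ within $\theta(k,i)^e$ steps in this situation. If test $j$ is not alive at stage $i$, then $G(j,i)$ has no output.

Keep $s$ fixed. For each $a$ define a transducer $Q_a$.

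- On input $0\pi$, it outputs $P_a(\pi)$.
- On input $1\langle j,i,1^\ell\rangle$, where test $j$ has the form $(s,a,k)$, it outputs $G(j,i)$ if this value is obtained within $\ell$ steps.
- In all other cases it outputs a fixed tautology.

Let $P_a$ be a proof system for TAUT. Then $Q_a$ runs in polynomial time, and we check that it prints only tautologies. Suppose that $(s,a,k)$ is alive at stage $i$ and $\varphi(s,k,i)$ is not a tautology. Then $P_s$ prints $x_i$, so $x_i\in L$. Hence the test passes stage $i$. This means that $P_a$ prints $\varphi(s,k,i)$, a contradiction. Thus $Q_a$ is a proof system for TAUT.

A code of $Q_a$ is computable from $a$. By assumption this map is not a jump operator, so some proof system $P_a$ for TAUT simulates $Q_a$. Therefore there is a constant $d$, *independent of $k$*, such that $P_a$ prints $\varphi(s,k,i)$ within $\theta(k,i)^d$ steps whenever $(s,a,k)$ is alive at stage $i$.

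Take $k=d$. By (1), the test $(s,a,d)$ passes every stage at which it is alive. So it passes almost all stages, and $\varphi(s,d,i)$ is a tautology for almost all $i$. This proves the claim.

By the claim and (1), every proof system for $L$ needs proofs of length $T_i^{\Omega(1)}$ for almost all $x_i\in L$. Hence $M$ is optimal. A nondeterministic machine for $L$ with running time $n^{o(\gamma(n))}$ would give proofs of length $T_i^{o(1)}$, which is impossible because $L$ is infinite. Every step relativizes. ∎

**Corollary 2.** *If, for some computable $t$, all sets with optimal proof systems lie in $\mathrm{NTIME}(t)$, then C2 holds. Moreover, C2 holds relative to the oracle $O_2$ of* [EG25].

*Proof.* Apply Theorem 1 to a rate $\gamma\ge t$, and to $\gamma(n)=n+1$ relative to $O_2$. ∎

The next construction does not assume anything about TAUT. It justifies a word by the verdicts of other machines on neighboring words, as in the hierarchy theorem of Fortnow and Santhanam [FS11]. It also uses Ladner's looking-back technique [Lad75]. The new ingredient is a nesting of levels: the faster a word is printed, the fewer conditions it has to satisfy.

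**Theorem 3.** *Let $\gamma$ be a rate. If $\mathrm{EXP}\not\subseteq\mathrm{NP/poly}$, then some set in $\mathrm{NTIME}(n^{O(\gamma(n))})\setminus\mathrm{NP}$ has an optimal proof system.*

*Proof.* **Facts.** Fix a one-tape exponential-time machine for an EXP-complete set. A *fact* asserts the content of one cell of its computation tableau on a given input at a given time. Encode all facts about one input by words of a common polynomial length. Treat the remaining words as false facts of time $0$.

The initial row, the boundary cells, and the transition rule give a polynomial-time relation "$g$ *follows from* $g_1,\dots,g_d$", where $0\le d\le3$. The premises have the same length as $g$ and smaller time. A fact is true if and only if it follows from true facts. By induction on time, we obtain:

> (F) If $G\subseteq\Sigma^m$ consists exactly of the facts of length $m$ that follow from members of $G$, then $G$ is the set of true facts of length $m$.

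The set of true facts is EXP-hard, so it is not in NP/poly.

**The set $L$.** For $m,r\ge1$, the *block* $(m,r)$ consists of the words $x=1^m0u_1\cdots u_r$ with $u_1,\dots,u_r\in\Sigma^m$. They all have length $n=m+1+mr$. We call $(u_1,\dots,u_j)$ the *prefix of depth $j$* of $x$, for $0\le j\le r$.

The following notions refer to one block and to a set $U_n$ of *trusted* codes, which is defined below.

- A word is *listed at level $j$* if some $P_a$ with $a\in U_n$ prints it within $n^j$ steps.
- A prefix of depth $j$ is *cheap* if some word of the block with this prefix is listed at level $j$.
- The empty prefix is *good*. A prefix $(u,g)$ is *good* if $u$ is good and $g$ follows from facts $g_1,\dots,g_d$ such that every $(u,g_i)$ is cheap.
- For $1\le j\le r$, a word $x$ is *accepted at level $j$* if its prefix of depth $j$ is good and, in case $j<r$, $x$ is listed at level $j$.

Let $L$ consist of the words that lie in a block with $r\le\gamma(n)$ and are accepted at some level. It is nonempty, because it contains $1^m0g$ for every fact $g\in\Sigma^m$ that follows without premises.

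**Trusted codes.** Let $h(n)=\lfloor\log\log\log n\rfloor$, with $h(n)=0$ for small $n$.

- A code $a$ is *refuted at $n$* if $P_a$ prints a word outside $L$ within $h(n)$ steps.
- It is *defeated at $n$* if it is refuted at $n$, or if $P_a$ fails to print some $x\in L$ with $|x|\le h(n)$ within $|x|^a$ steps.

Let $k(n)$ be the least $a$ that exceeds $h(n)$ or is not defeated at $n$. Put
$$U_n=\{a\le k(n)\mid a\text{ is not refuted at }n\}.$$
For $n\ge1$ this refers to $L$ only on words shorter than $n$, so $L$ is well defined. The function $k$ is nondecreasing. Exhaustive search computes $U_n$ in $2^{h^{O(h)}}$ steps, where $h=h(n)$, and this is polynomial in $n$.

**The proof system.** Acceptance at level $j$ is witnessed by at most $3j+1$ computations of trusted machines, each with at most $n^j$ steps. The condition $r\le\gamma(n)$ is decidable in polynomial time, since $r\le n$.

Let $M$ check such witnesses, padded to length at least $n^j$, and output a fixed element of $L$ on all other inputs. Then $M$ is a proof system for $L$. A word of $L$ accepted at level $j$ has an $M$-proof of length at most $n^{ej}$, for an absolute constant $e$. Also $L\in\mathrm{NTIME}(n^{O(\gamma(n))})$.

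**Claim.** *$k(n)$ tends to infinity.*

Suppose that $k(n)$ is eventually equal to $r$. Then $r$ is never defeated, so $P_r$ is sound for $L$ and prints every $x\in L$ within $|x|^r$ steps. For large $n$, the set $U_n$ equals the fixed set $U$ of codes $a\le r$ with $P_a$ sound for $L$. In particular $r\in U$.

Consider a block $(m,r)$ with $m$ so large that $U_n=U$ and $r\le\gamma(n)$. Every good prefix of depth $r$ is cheap, because the corresponding word lies in $L$ and $P_r$ prints it within $n^r$ steps. The empty prefix is good but not cheap, because no word of length $n$ is printed in one step.

Choose a good prefix $u$ that is not cheap and has maximal depth. Call this depth $j-1$, so $1\le j\le r$. We show that for all $g\in\Sigma^m$,
$$(u,g)\text{ is cheap}\iff(u,g)\text{ is good}.\tag{2}$$
The direction from right to left follows from maximality. For the other direction, let $x$ have prefix $(u,g)$ and be listed at level $j$. All trusted machines are sound, so $x\in L$, and $x$ is accepted at some level $j'$. If $j'<j$, then $j'<r$, so $x$ is listed at level $j'\le j-1$. This would make $u$ cheap. Hence $j'\ge j$, and $(u,g)$ is good.

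Let $G=\{g\mid(u,g)\text{ is cheap}\}$. By (2) and the definition of good prefixes, $g\in G$ if and only if $g$ follows from members of $G$. By (F), $G$ is the set of true facts of length $m$.

Given $u$ as advice, we verify $g\in G$ by guessing the rest of a word and a computation of at most $n^r$ steps that prints it. Since $r$ and $U$ are fixed, this places the true facts in NP/poly. The contradiction proves the claim.

**$L$ is not in NP.** Otherwise some transducer is sound for $L$ and prints each $x\in L$ in time polynomial in $|x|$. A sufficiently large code $a$ of this transducer is never defeated. Then $k(n)\le a$ for all $n$, contrary to the claim.

**$M$ is optimal.** Let $P_a$ be a proof system for $L$. By the claim, $a\in U_n$ for almost all $n$. The finitely many words of the other lengths do not affect simulation.

Suppose that $P_a(\pi)$ outputs a word $x$ of length $n$ after $\ell$ steps, where $a\in U_n$. Let $j\ge1$ be least with $n^j\ge\ell$. Then $x$ is listed at level $j$, and $n^j\le n\ell\le\ell^2$.

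Since $x\in L$, it is accepted at some level $j'$. If $j'>j$, then its prefix of depth $j$ is good as well, so $x$ is also accepted at level $j$. In either case $x$ is accepted at a level at most $j$. It therefore has an $M$-proof of length at most $n^{ej}\le\ell^{2e}$, which is polynomial in $|\pi|$. ∎

**Corollary 4.** *If PH is infinite, then some set in $\mathrm{NQP}\setminus\mathrm{NP}$ has an optimal proof system.*

*Proof.* By Yap [Yap83], $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ implies that PH collapses. So Theorem 3 applies, and we take $\gamma(n)=\lceil\log(n+2)\rceil$. ∎

The proof of Theorem 3 relativizes when EXP is replaced by PSPACE. A fact then asserts the whole configuration of a polynomial-space oracle machine at a given time, and it has at most one premise.

## 4 Oracle Against Jump Operators Computable from the Halting Problem

### 4.1 Notation for the Oracle Construction

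All notions of Section 2 are relativized by giving every machine access to the oracle. We write $X'$ for the halting problem relative to $X$, and $X''$ for $(X')'$.

By Post's theorem [Soa87], the graph of a partial $X'$-computable function $f$ is $\Sigma^0_2$ relative to $X$. So there is an oracle machine $T$ with
$$f(a)=u\iff T^X(a,u,t)\text{ diverges for some }t.\tag{3}$$

**Local sets.** A *local machine* is a deterministic oracle machine $S$ together with a polynomial $p_S(n)=n^d+d$, $d\ge1$. It must halt on every input relative to every oracle, and on input $x$ it may query only words of length at most $p_S(|x|)$. Its running time is unrestricted.

The sets $L(S^X)$ are the *local sets relative to $X$*. They include all decidable sets. They also include $\mathrm{PSPACE}^X$, where as in [EG25] the space bound applies to the query tape.

**Columns and code words.** For $c\ge1$, *column $c$* is the set $K_c=1^c0\Sigma^*$. The *slice* of $X$ in column $c$ at length $n$ is $X\cap K_c\cap\Sigma^n$. For $v\in\Sigma^*$ and $n\ge c+|v|+2$, define the code word
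$$[c,v,n]=1^c\,0\,v\,1\,0^{\,n-c-|v|-2}.$$
It has length $n$ and determines $c$ and $v$. We write $v_b$ for the $b$-th bit of $v$, with $v_b=0$ for $b>|v|$.

### 4.2 Oracle Construction

Fix an arbitrary base oracle $A$.

**Valid oracles.** An oracle $X$ is *valid* if $X\cap0\Sigma^*=0A$, all its other words lie in columns, and each slice has at most two elements. Then $X\setminus0A$ has at most $2n$ words of length $n$, so it is sparse.

A *rule* for column $c$ specifies which slices are allowed at each length $n$. We use four kinds of rules, where $S$ is a local machine.

- **R1($S$), certificates.** The empty slice is allowed. The slice $\{[c,x,n]\}$ is allowed if $p_S(|x|)<n$ and $x\in L(S^X)$.
- **R2($S$), permissions.** The empty slice is allowed. The slice $\{[c,v,n]\}$ is allowed if, for all $b$ with $v_b=1$ and all $\ell$ with $p_S(\ell)<n$, every word that $P_b^X$ prints within $\ell$ steps lies in $L(S^X)$.
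- **R3, disjointness.** Every slice with at most one element is allowed.
- **R4($v$), fixed content.** The only allowed slice is $\{[c,v,n]\}$ if $n\ge c+|v|+2$, and the empty slice otherwise.

Whether a slice is allowed at length $n$ depends only on $X^{<n}$. The *default* of R4($v$) is the set of all words $[c,v,n]$. The default of the other rules is $\emptyset$. Each default is in P, and its slices are always allowed.

**Conditions.** A *condition* $p$ consists of a number $N_p$, a set $\sigma_p$ of the form $X^{<N_p}$ for a valid $X$, and rules for finitely many columns. Let $[p]$ be the class of valid $X$ that satisfy $X^{<N_p}=\sigma_p$ and obey these rules at all lengths $n\ge N_p$. Let $D_p$ be the union of $0A$ and the defaults of these rules.

A condition $q$ *extends* $p$ if $N_q\ge N_p$, $[q]\subseteq[p]$, and $q$ contains all rules of $p$. A column $c$ is *fresh* for $p$ if it has no rule and $c\ge N_p$. In that case $\sigma_p$ contains no word of $K_c$. The following is immediate from the definitions.

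**Observation 5.** *Let $p$ be a condition.*

1. *$\sigma_p\cup D_p^{\ge N_p}\in[p]$.*
2. *Giving a rule to a fresh column yields an extension of $p$.*
3. *If $X\in[p]$ and $n\ge N_p$, then $n$, $X^{<n}$, and the rules of $p$ form an extension of $p$. We call it the* cut *of $X$ at $n$.*
4. *If for all $n\ge N_p$ some member of $[p]$ agrees with $X$ below length $n$, then $X\in[p]$.*

**Witness proof systems.** For a local machine $S$ and a column $c$, define the transducer $W_{S,c}^X$ as follows.

1. On input $\langle0,x,1^\ell\rangle$, it outputs $x$ if $S^X$ accepts $x$ within $\ell$ steps.
2. On input $\langle1,z,b,\pi,1^\ell\rangle$, it outputs $P_b^X(\pi)$ if $z=[c,v,n]\in X$, $v_b=1$, $p_S(\ell)<n$, and $P_b^X(\pi)$ halts within $\ell$ steps.
3. In all other cases it searches for the least element of $L(S^X)$ and outputs it.

**Lemma 6.** *If $L(S^X)\neq\emptyset$ and column $c$ of $X$ obeys R2($S$) at all lengths, then $W_{S,c}^X$ is a proof system for $L(S^X)$.*

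*Proof.* The search in item 3 takes constant time, so the running time is polynomial. Item 1 yields every element of $L(S^X)$. By R2($S$), item 2 yields only elements of $L(S^X)$. ∎

**Tasks.** We build conditions $p_0,p_1,\dots$, starting with $N_{p_0}=0$ and no rules. Each step treats one of the countably many tasks below and then applies a cut that increases $N_p$. Every task is treated infinitely often. In the descriptions, $p$ is the current condition, $S$ is a local machine, and $T$ is an oracle machine.

**Task $\tau_{\mathrm{halt}}(T,y)$.** If $T^X(y)$ halts for some $X\in[p]$, cut such an $X$ above all queries of this computation. Otherwise keep $p$.

**Task $\tau_{\mathrm{cert}}(S)$.** Give the rule R1($S$) to a fresh column.

**Task $\tau_{\mathrm{pair}}$.** Give the rule R3 to a fresh column.

**Task $\tau_{\mathrm{jump}}(S,T)$.** Choose a fresh column $c$, and let $w$ be a code of $W_{S,c}$. Let $p^+$ be $p$ with the rule R2($S$) added for column $c$. Ask whether there are an extension $q$ of $p^+$ and numbers $u,t$ such that
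$$T^X(w,u,t)\text{ diverges for all }X\in[q].\tag{4}$$

- *Case 1: there are none.* Continue with $p^+$.
- *Case 2: there are such $q,u,t$.* Fix them, and define $v\in\Sigma^u$ by treating $b=1,\dots,u$ in turn.
  - Suppose that for some $X\in[q]$, the machine $P_b^X$ prints a word that $S^X$ rejects. Replace $q$ by a cut of $X$ above all queries of these two computations, and put $v_b=0$.
  - Otherwise put $v_b=1$.

  Finally, obtain $q^*$ from the resulting $q$ by replacing the rule of column $c$ with R4($v$). Continue with $q^*$.

The replacement of a rule in Case 2 is the only step that needs justification.

**Lemma 7.** *In Case 2 we have $[q^*]\subseteq[q]\subseteq[p^+]$, and $q^*$ extends $p$.*

*Proof.* Cuts only shrink $[q]$. So $[q]\subseteq[p^+]$, and for all $Y\in[q]$ and all $b$ with $v_b=1$, the machine $P_b^Y$ is sound for $L(S^Y)$.

Let $X\in[q^*]$. We show by induction on $n\ge N_q$ that $X^{<n}=Y^{<n}$ for some $Y\in[q]$. For $n=N_q$ this is Observation 5(1).

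Suppose it holds for $n$ with witness $Y$. The slice of $X$ in column $c$ at length $n$ is empty or equals $\{[c,v,n]\}$. By soundness relative to $Y$, the rule R2($S$) allows it. All other columns have the same rules in $q$ and $q^*$. Hence $X^{\le n}\cup D_q^{>n}\in[q]$, which completes the induction.

By Observation 5(4), $X\in[q]$. Since column $c$ has no rule in $p$, the condition $q^*$ contains all rules of $p$. ∎

Thus $p_{s+1}$ extends $p_s$ for every $s$. Define
$$B=\bigcup_s\sigma_{p_s}.$$
By Observation 5(1) and 5(4), $B\in[p_s]$ for all $s$.

Call a property of oracles *universal* if it states that a fixed oracle machine diverges on a fixed input. Equivalently, its failure is semidecidable relative to the oracle by one fixed machine. The next lemma is the usual genericity argument (cf. [FFKL03]).

**Lemma 8.** *If $B$ has a universal property, then for all sufficiently large $s$, every member of $[p_s]$ has it.*

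*Proof.* Suppose that $T^B(y)$ diverges, and let $\tau_{\mathrm{halt}}(T,y)$ be applied to $p_s$. If $T^X(y)$ halted for some $X\in[p_s]$, the resulting cut would make $T^B(y)$ halt. So $T^X(y)$ diverges for all $X\in[p_s]$, and the later classes are subsets of $[p_s]$. ∎

The next three propositions are stated relative to $B$.

**Proposition 9.** *Let $L\ne\emptyset$ be local. Let $f$ be a partial $B'$-computable function that is defined on all codes of proof systems for $L$. Then some proof system $P_w$ for $L$ p-simulates every proof system $P_b$ for $L$ with $b\le f(w)$.*

*Proof.* Let $L=L(S^B)$, and choose $T$ for $f$ as in (3). Consider a step that treats $\tau_{\mathrm{jump}}(S,T)$, with its $c$, $w$, and $p^+$. In both cases $B\in[p^+]$, and $c$ was fresh. By Lemma 6, $P_w^B$ is a proof system for $L$. So $f(w)$ is defined, and $T^B(w,f(w),t)$ diverges for some $t$.

Suppose that Case 1 applied. Then all later conditions extend $p^+$. By Lemma 8, one of them satisfies (4) with $u=f(w)$, which contradicts Case 1.

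So Case 2 applied, with some $q$, $u$, $t$, and $v$. By Lemma 7 we have $B\in[q]$. Hence (3) and (4) give $f(w)=u$.

Let $P_b^B$ be a proof system for $L$ with $b\le u$. Then $v_b=1$, since otherwise $P_b^B$ would print a word outside $L$. By R4($v$), there is an $n_0$ such that $[c,v,n]\in B$ for all $n\ge n_0$.

Given $\pi$, let $\ell$ be the value at $|\pi|$ of a polynomial time bound for $P_b^B$, and let $n=n_0+p_S(\ell)+1$. Then
$$P_w^B(\langle1,[c,v,n],b,\pi,1^\ell\rangle)=P_b^B(\pi).$$
This translation is computable in polynomial time. ∎

**Proposition 10.** *Every local set with an optimal proof system is in $\mathrm{NP}^B$.*

*Proof.* Let $P_a^B$ be an optimal proof system for $L=L(S^B)$. The property "$P_a^X$ is sound for $L(S^X)$" is universal. So it holds throughout some $[p_s]$.

At a later step, $\tau_{\mathrm{cert}}(S)$ gives the rule R1($S$) to a fresh column $c$. This column has no rule in $p_s$. Every word of $B\cap K_c$ has the form $[c,x,n]$ with $x\in L$. So there is a proof system for $L$ that accepts each such word as a proof of $x$, in addition to all $P_a^B$-proofs.

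Since $P_a^B$ simulates that system, there is a $k$ such that $X=B$ satisfies
$$\text{for all }[c,x,n]\in X,\quad P_a^X\text{ prints }x\text{ within }n^k\text{ steps}.\tag{5}$$
This property is universal. So it holds throughout $[p_t]$ for some $t$ after the step that introduced $c$.

Given $x$, let $n=p_S(|x|)+|x|+c+2$. Assume that $x$ is long enough that $n\ge N_{p_t}$, and define
$$V_x=B^{<n}\cup D_{p_t}^{\ge n}\cup\{[c,x,n]\}.$$
This oracle is valid, because the default of column $c$ is empty. Also $S^{V_x}(x)=S^B(x)$. We claim that
$$x\in L\iff P_a^{V_x}\text{ prints }x\text{ within }n^k\text{ steps}.\tag{6}$$

If $x\in L$, then R1($S$) allows the added word. So $V_x\in[p_t]$, and (5) gives the right-hand side.

For the converse, note that $V_x\in[p_s]$ for every such $x$. Below length $n$ it agrees with $B$. From length $n$ on, each column with a rule in $p_s$ carries its default, and $c$ is not one of these columns. Hence $P_a^{V_x}$ is sound for $L(S^{V_x})$. If it prints $x$, then $x\in L$.

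Given $x$, queries to $V_x$ can be answered in polynomial time with oracle $B$, since $p_t$ has finitely many defaults and each is in P. So (6) shows $L\in\mathrm{NP}^B$. ∎

**Proposition 11.** *$\mathrm{DisjNP}^B$ has no complete pair.*

*Proof.* Suppose that $(L(M_0^B),L(M_1^B))$ is complete, where $M_0$ and $M_1$ are nondeterministic machines with polynomial clocks. Disjointness is a universal property, so it holds throughout some $[p_s]$.

Later, $\tau_{\mathrm{pair}}$ gives the rule R3 to a fresh column $c$. For $\beta\in\{0,1\}$ let
$$C_\beta=\{0^n\mid B\cap K_c\text{ contains a word of length }n\text{ that ends in }\beta\}.$$
By R3, $(C_0,C_1)\in\mathrm{DisjNP}^B$. Let the polynomially clocked transducer $F$ reduce this pair to the complete one. Then $B$ has the following universal property: for each $z\in X\cap K_c$ with last bit $\beta$, the machine $M_\beta^X$ accepts $F^X(0^{|z|})$. It therefore holds throughout $[p_t]$ for some $t$ after the step that introduced $c$.

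Let $n$ be large. For $Z\subseteq K_c\cap\Sigma^n$ with at most two elements, put
$$V_Z=B^{<n}\cup D_{p_t}^{\ge n}\cup Z.$$
As in the previous proof, $V_Z\in[p_s]$. If $Z$ is a singleton, then also $V_Z\in[p_t]$.

So for each $z\in K_c\cap\Sigma^n$ with last bit $\beta$, we can fix an accepting computation of $M_\beta(F(0^n))$ relative to $V_{\{z\}}$. Let $Q(z)$ be its set of queries, including those of $F$. Then $|Q(z)|\le r(n)$ for a fixed polynomial $r$.

There are $H=2^{n-c-2}$ words $z$ with each last bit. Among the $H^2$ pairs $(z_0,z_1)$ with last bits $0$ and $1$, at most $2Hr(n)$ satisfy $z_1\in Q(z_0)$ or $z_0\in Q(z_1)$. For large $n$, some pair satisfies neither.

Both fixed computations are then unchanged relative to $V_{\{z_0,z_1\}}\in[p_s]$. So $M_0$ and $M_1$ both accept $F(0^n)$ relative to this oracle, contrary to the choice of $s$. ∎

**Theorem 12.** *For every $A\subseteq\Sigma^*$ there is a sparse set $O\subseteq1\Sigma^*$ such that the following hold relative to $B=0A\cup O$.*

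1. *No nonempty local set has a weak jump operator that is computable from $B'$, or even bounded by a $B'$-computable function.*
2. *No local set outside NP has an optimal proof system.*
3. *DisjNP has no complete pair, and TAUT has no optimal proof system.*

*Proof.* The constructed oracle is valid, so $O=B\setminus0A$ is sparse.

For item 1, let $J$ be a weak jump operator for $L$ with $J(a)\le f(a)$ on all codes of proof systems for $L$, where $f$ is $B'$-computable. Proposition 9 gives a proof system $P_w$ for $L$ that p-simulates $P_{J(w)}$, a contradiction.

Item 2 is Proposition 10. Item 3 follows from Proposition 11 and Razborov's relativizing theorem that an optimal proof system for TAUT yields a complete disjoint NP-pair [Raz94]. ∎

**Corollary 13.** *There is an oracle $B$ relative to which PH is infinite, DisjNP has no complete pair, and no set in $\mathrm{PSPACE}\setminus\mathrm{NP}$ has an optimal proof system or a weak jump operator computable from $B'$. In particular, this applies to TAUT.*

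*Proof.* Let $A$ be Yao's oracle [Yao85], relative to which PH is infinite. For every $A$ and every sparse $O$, the hierarchy $\mathrm{PH}^A$ collapses if and only if $\mathrm{PH}^{A\oplus O}$ collapses. This is the theorem of [BBS86, LS86] in the relativized form stated in [Egi26b]. Now apply Theorem 12. ∎

Finally, we show that Theorem 12 is tight.

**Proposition 14.** *The following hold relative to every oracle $X$ and for every rate $\gamma$.*

1. *Every nonempty decidable set without an optimal proof system has a jump operator computable from $X''$.*
2. *Some nonempty set decidable with queries of length $n^{O(\gamma(n))}$ has a recursive jump operator.*
3. *If TAUT has no recursive jump operator, then some set outside NP that is decidable with queries of length $n^{O(\gamma(n))}$ has an optimal proof system.*

*Proof.* For item 1, let $L$ be the set. Running in polynomial time is a $\Sigma^0_2$ property of a code relative to $X$, and having range $L$ is $\Pi^0_2$. For total machines, simulation is $\Sigma^0_2$. So $X''$ can decide whether $P_a$ is a proof system for $L$. If it is not, output $1$. If it is, search for a proof system for $L$ that $P_a$ does not simulate. The search ends because $P_a$ is not optimal.

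Item 2 is the theorem of [Egi26a] on $\mathrm{coNTIME}(t)$ quoted in Section 1.1, with $t(n)=n^{\gamma(n)}$. Its proof relativizes.

Item 3 follows from Theorem 1. ∎

Thus $B'$ cannot be replaced by $B''$ in Theorem 12. Nor can either of its first two assertions be extended to sets decidable with queries of length $n^{O(\gamma(n))}$, however slowly the rate $\gamma$ grows.
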